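\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\f}{\mathbf{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\oI}{\mathring{I}}
\newcommand{\oQ}{\mathring{Q}}
\newcommand{\oP}{\mathring{\Phi}}
\allowdisplaybreaks

\begin{document}
\title[Universal $R$-matrices of quantum affine superalgebras]{On the multiplicative formula for the universal $R$-matrix of untwisted quantum affine superalgebras}
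\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Khoroshkin--Tolstoy-type multiplicative formula for the universal $R$-matrix of the untwisted quantum affine superalgebra attached to any basic Lie superalgebra and any of its Borel subalgebras. In type $A$ it holds for every parity sequence of length $M+N\geq3$, including $M=N$, and for every $q\neq\pm1$. This removes the hypotheses from a theorem of Lee. We also determine the imaginary root multiplicities, and prove Lee's conjecture on deformed Cartan matrices after a necessary correction of signs.
\end{abstract}
\maketitle

\section{Introduction}

The universal $R$-matrix of a quantum affine algebra is an ordered product of $q$-exponentials, one for each real root, with a single Gaussian factor for the imaginary roots in the middle. This formula was found by Khoroshkin and Tolstoy \cite{KT2}, and Damiani \cite{D} derived it from the convex bases of Beck \cite{B}. The middle factor contains the inverse of a deformed Cartan matrix, and through it that matrix enters the theory of transfer matrices and $q$-characters.

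\subsection{Quantum affine superalgebras and their $R$-matrices}

For quantum superalgebras of finite type the product formula is due to \cite{KT1}; see \cite{AY} for Nichols algebras with finite root systems. Its expected shape for affine superalgebras also goes back to Khoroshkin and Tolstoy \cite{KT3}, and \cite{R} adapts their method to type $A$. The cases $\mathfrak{gl}_{1|1}$ and $\mathfrak{gl}_{2|2}$ are treated in \cite{Z,G}.

The result closest to ours is that of Lee \cite[Theorem 3.1]{Lee}. It concerns the generalized quantum group $\mathcal U(\epsilon)$ of affine type $A$, where $\epsilon$ is a sequence of $M$ zeros and $N$ ones. Lee proves the formula under three assumptions: $q$ is an indeterminate, $M\neq N$, and the finite Dynkin diagram has no two adjacent odd nodes. Presentations and pairings in type $A$ have since been studied in \cite{XLZ,Tri}. We could consult only parts of \cite{Tri}, and for generic $q$ our type $A$ statement may overlap with it.

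Less is known in other types. In orthosymplectic type, the normalization of the universal $R$-matrix on the vector representation is computed in \cite{HT}. According to \cite{DM}, even the Drinfeld realization, on which the usual argument rests, remains open in most cases. We know of no earlier proof of the multiplicative formula for general orthosymplectic or exceptional types.

\subsection{Main results}

Let $\mathfrak g$ be a basic Lie superalgebra with an arbitrary system of simple roots $\{\alpha_i\}_{i\in\oI}$. Let $\f$ be the half of the associated quantum affine superalgebra, defined as a free algebra modulo the radical of its bilinear form. The universal $R$-matrix is a Cartan factor times the canonical element $\Theta$ of this form (Remark \ref{rem:R}).

We require $q$ to be \emph{admissible} (Definition \ref{def:adm}). When the invariant form $(\cdot|\cdot)$ is integral on roots, this excludes only finitely many roots of unity. For $\mathfrak{gl}_{M|N}$ it excludes only $q=\pm1$.

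\subsubsection{A multiplicative formula in all untwisted types}

For $r>0$ and $i,j\in\oI$, put $v_{ij}=q^{(\alpha_i|\alpha_j)}$ and
\begin{equation}\label{eq:G}
G^r_{ij}=\begin{cases}
v_{ii}^{2r}-v_{ii}^{-2r}-v_{ii}^{r}+v_{ii}^{-r}&\text{if $i=j$ and $\alpha_i$ is odd and non-isotropic,}\\
v_{ij}^{r}-v_{ij}^{-r}&\text{otherwise.}
\end{cases}
\end{equation}
The following is Theorem \ref{thm:main}.

\begin{thm*}
For every admissible $q$ and every convex order $\prec$, we have
\[
\Theta=\prod_{\beta\prec\delta}\exp_\beta\Bigl(\frac{e_\beta\otimes e_\beta}{(e_\beta,e_\beta)}\Bigr)\cdot
\exp\Bigl(\sum_{r>0}\sum_{i,j\in\oI}r\,\widetilde G^r_{ij}\,h_{i,r}\otimes h_{j,r}\Bigr)\cdot
\prod_{\beta\succ\delta}\exp_\beta\Bigl(\frac{e_\beta\otimes e_\beta}{(e_\beta,e_\beta)}\Bigr),
\]
where $\widetilde G^r$ is any matrix with $G^r\widetilde G^rG^r=G^r$. The imaginary root $r\delta$ has multiplicity $\operatorname{rank}G^r$ in $\f$.
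\end{thm*}

Here $e_\beta$ and $h_{i,r}$ are real and imaginary root vectors. For generic $q$ and $\mathfrak g\neq\mathfrak{gl}_{M|M}$ the matrix $G^r$ is invertible, so $\widetilde G^r$ is its inverse.

\subsubsection{Generalized quantum groups}

In type $A$ we identify our root vectors with those of \cite{Lee}, and obtain Lee's formula without any of the three assumptions above (Theorem \ref{thm:A}). With $n=M+N$, the multiplicity of $r\delta$ turns out to be $0$ if $q^{2r}=1$, to be $n-2$ if $q^{2r}\neq1=q^{2r(M-N)}$, and to be $n-1$ otherwise. For related work at roots of unity, see \cite{Len,HZ}.

For $M=N$, or for $q$ a root of unity, $\f$ can be a proper quotient of the algebra given by the usual Serre relations. The canonical element is defined on this quotient, and our results refer to it. Twisted affine superalgebras are not treated here.

\subsubsection{The method}

The proof uses no Serre relations, Drinfeld presentation or classical limit. The one external input on $\f$ is Heckenberger's reflection theorem \cite{H}, which gives $\dim\f_\nu$ up to a factor along the imaginary ray. We split $\Theta$ by slopes, a known technique that we take from shuffle algebras \cite{N1,N2} and from the theory of cuspidal modules \cite{TW}.

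The main work concerns the imaginary factor. A single identity for the form shows that the imaginary subalgebra is commutative. Its pairing is then determined by a dimension count: a certain Gram matrix has rank at most one, and this forces the generating series of the pairing to be a Blaschke factor.

\subsection{Deformed Cartan matrices}

Lee conjectured \cite[Section 3.6]{Lee} that the $(q,\widetilde q)$-deformed Cartan matrix of $\mathfrak{sl}_{M|N}$, which also occurs in \cite{FJMV}, is proportional to the Gram matrix of explicit vectors $\widetilde\theta_{(\delta,i)}$ in a two-parameter version of $\f$. We compute this Gram matrix with $n$ independent parameters (Theorem \ref{thm:conj}). The conjecture is true for the vectors $(-1)^i\widetilde\theta_{(\delta,i)}$, and false without these signs.

\subsection{Organization}

Section \ref{sec:f} introduces $\f$, its slope decompositions and its character. Section \ref{sec:R} proves the multiplicative formula. Section \ref{sec:A} treats type $A$ and the deformed Cartan matrices.

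\section{Lusztig's algebra for affine Lie superalgebras}\label{sec:f}

\subsection*{Notations and conventions}

We work over $\C$, fix $\hbar\in\C$ and write $q^x=e^{\hbar x}$. The case of an indeterminate is covered by taking $q$ transcendental. We put $\N=\Z_{\geq0}$ and use the following notation.
\begin{itemize}
\item $\mathfrak g$: a simple Lie algebra, or one of $\mathfrak{gl}_{M|N}$ ($M+N\geq3$), $\mathfrak{osp}_{m|2k}$, $D(2,1;a)$, $F(4)$, $G(3)$.
\item $\oP$: its set of roots, with any simple system $\{\alpha_i\}_{i\in\oI}$, highest root $\vartheta$, parity $\mathsf p$ and invariant form $(\cdot|\cdot)$. We put $\oQ=\bigoplus\Z\alpha_i$ and $\oQ_+=\sum\N\alpha_i$.
\item $I=\{0\}\sqcup\oI$, $Q=\oQ\oplus\Z\delta$, $\alpha_0=\delta-\vartheta$, $\Pi=\{\alpha_i\}_{i\in I}$ and $Q_+=\N\Pi$. The height with respect to $\Pi$ is $\hgt$.
\item For $\nu=\gamma+k\delta$ with $\gamma\in\oQ$, we put $\cl\nu=\gamma$ and call $k$ the \emph{level} of $\nu$. Both $\mathsf p$ and $(\cdot|\cdot)$ extend to $Q$ through $\cl$.
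\item $\Phi$: the set of $\beta\in\oP+\Z\delta$ with $\beta/2\notin\oP+\Z\delta$. We put $\Phi^+=\Phi\cap Q_+$. Distinct elements of $\Phi^+\cup\{\delta\}$ are not proportional.
\item $\chi(\mu,\nu)=\varsigma(\mu,\nu)q^{(\mu|\nu)}$, where $\varsigma$ is any symmetric $\{\pm1\}$-valued bicharacter with $\varsigma(\mu,\mu)=(-1)^{\mathsf p(\mu)}$ and $\varsigma(\delta,\cdot)=1$. We write $\chi_{ij}=\chi(\alpha_i,\alpha_j)$.
\item $(m)_a=1+a+\dots+a^{m-1}$ and $(m)_a!=(1)_a\cdots(m)_a$.
\end{itemize}
The choice $\varsigma(\mu,\nu)=(-1)^{\mathsf p(\mu)\mathsf p(\nu)}$ gives the quantum affine superalgebra. Another choice gives $\mathcal U(\epsilon)$ (Section \ref{sec:A}). Sections \ref{ss:form}--\ref{ss:level} are valid for an arbitrary symmetric bicharacter $\chi$ on $Q$.

\subsection{The algebra $\f$ and its canonical element}\label{ss:form}

We follow \cite[Chapter 1]{Lu}. Take the free algebra on generators $\theta_i$ ($i\in I$) of degree $|\theta_i|=\alpha_i$, and give its tensor square the product $(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$. Let $\Delta$ be the algebra map with $\Delta\theta_i=\theta_i\otimes1+1\otimes\theta_i$. There is a unique symmetric bilinear form with
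\[
(1,1)=1,\qquad(\theta_i,\theta_j)=\delta_{ij},\qquad(xy,z)=(x\otimes y,\Delta z).
\]
The quotient $\f$ by its radical is the Nichols algebra of $\chi$, and it inherits $\Delta$. Writing $\Delta a=\sum a_1\otimes a_2$ with homogeneous factors, we have
\begin{equation}\label{eq:mackey}
(ab,cd)=\sum\chi(|a_2|,|b_1|)\,(a_1,c_1)(a_2,d_1)(b_1,c_2)(b_2,d_2).
\end{equation}
Let $\partial_i$ be the adjoint of right multiplication by $\theta_i$. Then $\partial_i(xy)=x\,\partial_iy+\chi(\alpha_i,|y|)(\partial_ix)y$. An element of non-zero degree killed by every $\partial_i$ is zero.

If the form is non-degenerate on a graded subspace $V$, we put $\Theta_V=\sum b\otimes b^*$, where $\{b\}$ and $\{b^*\}$ are dual homogeneous bases of $V$. We put $\Theta=\Theta_\f$. Such elements are multiplied in the completion of $\f\otimes\f$ with its \emph{untwisted} product.

\begin{rem}\label{rem:R}
The halves of the quantum group are copies $\{x^+\}$ and $\{x^-\}$ of $\f$, and the universal $R$-matrix is a Cartan factor times the canonical element of the Hopf pairing between them. In the conventions of \cite[Section 3.1]{Lee} this pairing is $(x^+,y^-)=(q^{-1}-q)^{-\hgt|x|}(x,y)$. Thus $\mathcal R=\iota(\Theta)\overline\Pi_{\mathbf q}$, where $\overline\Pi_{\mathbf q}$ is the Cartan factor and $\iota$ is the algebra map
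\[
\iota(x\otimes y)=(q^{-1}-q)^{\hgt|x|}\,x^+\otimes y^-.
\]
For a super tensor product one inserts the sign $(-1)^{k(k-1)/2}$, where $k$ is the number of odd letters in $x$. This keeps $\iota$ multiplicative on $\bigoplus_\nu\f_\nu\otimes\f_\nu$. It therefore suffices to factorize $\Theta$.
\end{rem}

\subsection{Slope decompositions}

For homogeneous $x$, let $\Delta_\beta x$ be the component of $\Delta x$ whose left factor has degree $\beta$. If $\Delta_\beta x\neq0$, we call $\beta$ a \emph{head} and $|x|-\beta$ a \emph{tail} of $x$. Since $\Delta$ is multiplicative and coassociative, the following hold.
\begin{itemize}
\item[(H1)] A head of $xy$ is the sum of a head of $x$ and a head of $y$, and likewise for tails.
\item[(H2)] Write $\Delta_\beta x=\sum a_t\otimes b_t$ with as few terms as possible. Every head of $a_t$ is a head of $x$. If $\beta'$ is a head of $b_t$, then $\beta+\beta'$ is a head of $x$.
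\end{itemize}
Given a linear form $\xi:Q\to\mathbb R$, we define four subalgebras. Each is spanned by the homogeneous $x$ with the stated property:
\begin{align*}
\f_\xi^+&:\ \xi>0\text{ on all non-zero tails of }x,&\f_\xi^{\leq}&:\ \xi\leq0\text{ on all heads of }x,\\
\f_\xi^-&:\ \xi<0\text{ on all non-zero heads of }x,&\f_\xi^0&:\ x\in\f_\xi^{\leq}\text{ and }\xi(|x|)=0.
\end{align*}

\begin{prop}[{cf. \cite{N1,TW}}]\label{prop:slope}
\leavevmode
\begin{enumerate}
\item Multiplication $\f_\xi^+\otimes\f_\xi^0\otimes\f_\xi^-\to\f$ is an isometric isomorphism, and the form is non-degenerate on each factor. Moreover $\f_\xi^{\leq}=\f_\xi^0\f_\xi^-$.
\item The map $\Delta^0=\sum_{\xi(\beta)=0}\Delta_\beta$ is an algebra map $\f_\xi^0\to\f_\xi^0\otimes\f_\xi^0$ for the twisted product, and it is adjoint to the multiplication of $\f_\xi^0$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit the subscript $\xi$. Let $a,c\in\f^+$ and $b,d\in\f^{\leq}$. In a non-zero term of \eqref{eq:mackey}, the degree $|a_2|=|d_1|$ is a tail of $a$ and a head of $d$, so it is zero. Likewise $|b_1|=|c_2|=0$. Hence $(ab,cd)=(a,c)(b,d)$. The same argument applies to $a,c\in\f^0$ and $b,d\in\f^-$, so multiplication is isometric.

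Order $Q_+$ by the value of $\xi$. Among equal values, let smaller height count as greater, and break the remaining ties arbitrarily. Let $\beta$ be the greatest head of $x$, and write $\Delta_\beta x=\sum a_t\otimes b_t$ as in (H2). By maximality, $a_t\in\f^+$ and $b_t\in\f^\leq$. A head of $a_tb_t$ has the form $\beta-\gamma+\beta'$, with $\gamma$ a tail of $a_t$ and $\beta'$ a head of $b_t$. It is smaller than $\beta$ unless $\gamma=\beta'=0$. Thus all heads of $x-\sum a_tb_t$ are smaller than $\beta$, and induction gives $\f=\f^+\f^\leq$.

Now let $x\in\f^\leq$ and repeat the argument, with larger height counting as greater. This time $\xi(\beta)=0$, $a_t\in\f^0$ and $b_t\in\f^-$, and we obtain $\f^\leq=\f^0\f^-$. So multiplication is surjective.

An element of the radical of one of the three factors is now orthogonal to all of $\f$, hence zero. The form on the tensor product is therefore non-degenerate, and the isometry is injective. Part (2) follows from (H1) and (H2).
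\end{proof}

\subsection{Elements of level one}\label{ss:level}

Let $W$ be the level one part of $\f^-_\xi$, where $-\xi$ is the level. It is spanned by the homogeneous elements of level one that have no non-zero head of level zero. In particular $W$ is orthogonal to $\theta_j\f$ for $j\in\oI$. We write $W(\gamma)$ for its component of degree $\delta+\gamma$; the form on $W(\gamma)$ is non-degenerate. For $j\in\oI$ and homogeneous $x\in\f$, put
\[
F_jx=x\theta_j-\chi(|x|,\alpha_j)\,\theta_jx .
\]

\begin{lem}\label{lem:W}
For $i,j\in\oI$, the operators $\partial_j$ and $F_j$ preserve $W$ and are adjoint to each other on $W$. Moreover,
\begin{equation}\label{eq:comm}
\partial_iF_jx=\chi_{ij}F_j\partial_ix+\delta_{ij}\bigl(1-\chi(|x|,\alpha_j)^2\bigr)x.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in W$. The heads of $\partial_jx$ are heads of $x$. The only possible non-zero head of level zero of $F_jx$ is $\alpha_j$, and the two contributions to $\Delta_{\alpha_j}F_jx$ cancel. Adjointness holds because $\theta_jx$ is orthogonal to $W$. The Leibniz rule gives \eqref{eq:comm}.
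\end{proof}

\subsection{Reflections and the character of $\f$}

A \emph{base} is a $\Z$-basis $\Sigma\subset\Phi$ of $Q$ with $\Phi\subset\N\Sigma\cup-\N\Sigma$. For distinct $\alpha,\beta\in\Sigma$, put
\[
m(\alpha,\beta)=\begin{cases}-2(\alpha|\beta)/(\alpha|\alpha)&\text{if }(\alpha|\alpha)\neq0,\\
1&\text{if }(\alpha|\alpha)=0\neq(\alpha|\beta),\\
0&\text{if }(\alpha|\alpha)=0=(\alpha|\beta).\end{cases}
\]
The \emph{reflection} of $\Sigma$ at $\alpha$ is $\Sigma'=\{-\alpha\}\cup\{\beta+m(\alpha,\beta)\alpha\mid\beta\in\Sigma\setminus\{\alpha\}\}$. We use two standard facts about root systems \cite{S,Y,FSS}.
\begin{itemize}
\item[(R1)] The set $\Pi$ is a base, and so is every $\Sigma$ obtained from it by successive reflections. For such $\Sigma$, the number $m(\alpha,\beta)$ lies in $\N$, and it is even if $\alpha$ is odd and non-isotropic.
\item[(R2)] For distinct $i,j\in\oI$, we have $\alpha_i+\alpha_j\in\oP$ if and only if $(\alpha_i|\alpha_j)\neq0$. We then call $i$ and $j$ \emph{adjacent}. The resulting graph is a tree or has exactly one cycle, which is a triangle.
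\end{itemize}
Only the bases in (R1) are considered below. Under the reflection at $\alpha$, the set $\Phi\cap\N\Sigma$ loses $\alpha$, gains $-\alpha$, and is otherwise unchanged.

\begin{defn}\label{def:adm}
We call $q$ \emph{admissible} if $\chi(\beta,\beta)\neq1$ for all $\beta\in\Phi$ and if, for all distinct $\alpha,\beta$ in any base, $m(\alpha,\beta)$ is the least $m\in\N$ such that
\begin{equation}\label{eq:cartan}
(m+1)_{\chi(\alpha,\alpha)}\bigl(1-\chi(\alpha,\alpha)^m\chi(\alpha,\beta)^2\bigr)=0.
\end{equation}
\end{defn}

\begin{lem}\label{lem:adm}
\leavevmode
\begin{enumerate}
\item If $q^{(\alpha|\beta)}$ is not a root of unity for any $\alpha,\beta\in\oP$ with $(\alpha|\beta)\neq0$, then $q$ is admissible. If $(\cdot|\cdot)$ is integral on $\oQ$, all but finitely many $q$ are admissible.
\item For $\mathfrak{gl}_{M|N}$ with its standard form, every $q\neq\pm1$ is admissible.
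\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\alpha$ is isotropic, then $\chi(\alpha,\alpha)=-1$. So \eqref{eq:cartan} holds for $m=1$, and it holds for $m=0$ exactly when $q^{2(\alpha|\beta)}=1$. If $\alpha$ is not isotropic, the second factor of \eqref{eq:cartan} is
\[
1-(-1)^{m\mathsf p(\alpha)}q^{(\alpha|\alpha)(m-m(\alpha,\beta))},
\]
which vanishes at $m=m(\alpha,\beta)$ by (R1). Admissibility thus amounts to finitely many inequalities, depending only on $\cl\alpha$ and $\cl\beta$. They all hold under the first hypothesis. In the integral case each of them excludes finitely many $q$.

(2) Write the roots as $\delta_a-\delta_b$. The image under $\cl$ of any base consists of the differences of consecutive $\delta_a$'s in a cyclic ordering, since a reflection interchanges two neighbours in this ordering. For non-neighbouring roots, $m(\alpha,\beta)=0$ and $\chi(\alpha,\beta)^2=1$. For neighbouring roots, $m(\alpha,\beta)=1$ and $\chi(\alpha,\beta)^2=q^{\pm2}\neq1$, while $\chi(\alpha,\alpha)$ is $-1$ or $\chi(\alpha,\beta)^{-2}$.
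\end{proof}

From now on $q$ is admissible. For $\beta\in\Phi$, let $N_\beta\in\{2,3,\dots,\infty\}$ be the order of $\chi(\beta,\beta)$, and put $c_\beta=\sum_{0\leq m<N_\beta}e^{m\beta}$. For a graded space $V$, put $\ch V=\sum\dim V_\nu\,e^\nu$. For a base $\Sigma$, let $\f_\Sigma$ be the algebra constructed from $\chi$ as in Section \ref{ss:form}, with generators whose degrees are the elements of $\Sigma$. Heckenberger's theorem \cite[Section 3, Proposition 1]{H} says that if the integers defined by \eqref{eq:cartan} are used to form the reflection $\Sigma'$ of $\Sigma$ at $\alpha$, then
\begin{equation}\label{eq:heck}
\ch\f_\Sigma\,/\,c_\alpha=\ch\f_{\Sigma'}\,/\,c_{-\alpha}.
\end{equation}

\begin{prop}\label{prop:ch}
There is a power series $c_\delta$ in $e^\delta$ such that $\ch\f=c_\delta\prod_{\beta\in\Phi^+}c_\beta$.
\end{prop}

\begin{proof}
Let $\nu\in Q_+\setminus\N\delta$. Choose $\xi$ that does not vanish on $\Phi$ and satisfies $\xi(\nu)<0<\xi(\delta)$. The set $S=\{\beta\in\Phi^+\mid\xi(\beta)<0\}$ is finite. Starting from $\Pi$, reflect at a root with $\xi<0$ for as long as the current base contains one. Each step removes one element of $S$ from the positive roots. We thus use every element of $S$ once and arrive at a base $\Sigma$ on which $\xi>0$. Taking logarithms in \eqref{eq:heck} gives
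\[
\log\ch\f=\sum_{\beta\in S}(\log c_\beta-\log c_{-\beta})+\log\ch\f_\Sigma .
\]
The series $\log c_{-\beta}$ ($\beta\in S$), $\log c_\beta$ ($\beta\in\Phi^+\setminus S$) and $\log\ch\f_\Sigma$ are supported where $\xi>0$. So $e^\nu$ has the same coefficient in $\log\ch\f$ as in $\sum_{\beta\in\Phi^+}\log c_\beta$.
\end{proof}

Let $S_\xi^+$, $S_\xi^0$ and $S_\xi^-$ be the subsets of $\Phi^+\cup\{\delta\}$ on which $\xi$ is positive, zero and negative, respectively.

\begin{cor}\label{cor:cone}
For $*\in\{+,0,-\}$ we have $\ch\f^*_\xi=\prod_{\beta\in S^*_\xi}c_\beta$. The heads of elements of $\f^-_\xi$ lie in $\N S^-_\xi$, and those of elements of $\f^0_\xi$ lie in $\N(S^0_\xi\cup S^-_\xi)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:slope}, $\log\ch\f$ is the sum of the three series $\log\ch\f^*_\xi$. They are supported where $\xi>0$, $\xi=0$ and $\xi<0$, which gives the first claim. For the second, (H2) shows that the left tensor factors of $\Delta x$ lie in $\f^-_\xi$ if $x\in\f^-_\xi$, and in $\f^\leq_\xi=\f^0_\xi\f^-_\xi$ if $x\in\f^0_\xi$.
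\end{proof}

\section{The multiplicative formula}\label{sec:R}

\subsection{Convex orders and real root vectors}

A total order $\prec$ on $\Phi^+\cup\{\delta\}$ is called \emph{convex} if it has the following two properties.
\begin{itemize}
\item For each $\beta$ there is a linear form $\xi_\beta$ that is positive before $\beta$, zero at $\beta$, and negative after $\beta$.
\item We have $\beta\prec\delta$ if and only if $\cl\beta\in\oQ_+\setminus\{0\}$.
\end{itemize}
For example, one can order by decreasing $\xi(\beta)/\hgt\beta$, where $\xi$ is generic subject to $\xi(\delta)=0$ and $\xi(\alpha_i)>0$ for $i\in\oI$. The orders obtained from infinite reduced words in \cite[Section 3.2]{Lee} are convex too, with $\xi_\beta$ taken on the wall crossed at $\beta$.

Put $\f[\beta]=\f^0_{\xi_\beta}$. By Corollary \ref{cor:cone}, it has character $c_\beta$ and does not depend on the choice of $\xi_\beta$. For $\beta\in\Phi^+$, the \emph{real root vector} $e_\beta$ is a non-zero element of the line $\f[\beta]_\beta$. We put
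\[
\exp_\beta(X)=\sum_{0\leq m<N_\beta}\frac{X^m}{(m)_{\chi(\beta,\beta)}!}.
\]
The imaginary root vectors $h_{j,r}\in\f_{r\delta}$ are defined in \eqref{eq:psi} below, up to the substitutions $h_{j,r}\mapsto(-1)^rh_{j,r}$, one for each $j\in\oI$.

\begin{thm}\label{thm:main}
Let $q$ be admissible and let $\prec$ be convex. For a suitable choice of these signs we have $(h_{i,r},h_{j,r})=G^r_{ij}/r$, with $G^r$ as in \eqref{eq:G}, and
\[
\Theta=\Theta^+\Theta^0\Theta^-,\qquad
\Theta^0=\exp\Bigl(\sum_{r>0}\sum_{i,j\in\oI}r\,\widetilde G^r_{ij}\,h_{i,r}\otimes h_{j,r}\Bigr).
\]
Here $\widetilde G^r$ is any matrix with $G^r\widetilde G^rG^r=G^r$. The factor $\Theta^+$ (resp. $\Theta^-$) is the product, in increasing order, of $\exp_\beta\bigl(e_\beta\otimes e_\beta/(e_\beta,e_\beta)\bigr)$ over $\beta\prec\delta$ (resp. $\beta\succ\delta$). Moreover,
\[
\ch\f=\prod_{\beta\in\Phi^+}c_\beta\prod_{r>0}(1-e^{r\delta})^{-\operatorname{rank}G^r}.
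\]
\end{thm}

The proof occupies the rest of this section. We begin with the real factors.

\begin{prop}\label{prop:real}
Multiplication in increasing order is an isometric isomorphism $\bigotimes_\beta\f[\beta]\to\f$, so that $\Theta=\prod_\beta\Theta_{\f[\beta]}$. For $\beta\in\Phi^+$ we have $\Theta_{\f[\beta]}=\exp_\beta\bigl(e_\beta\otimes e_\beta/(e_\beta,e_\beta)\bigr)$.
\end{prop}

\begin{proof}
If $\gamma\succ\beta$, the heads of elements of $\f[\gamma]$ lie in $\N\{\gamma'\mid\gamma'\succeq\gamma\}$. Hence $\f[\gamma]\subset\f^-_{\xi_\beta}$. Proposition \ref{prop:slope} now splits off the leftmost factor of an ordered product, and by induction the map is isometric. It is injective because the form on its source is non-degenerate, and bijective by Proposition \ref{prop:ch}.

The vector $e_\beta$ is primitive for $\Delta^0$ for reasons of degree. Therefore $(e_\beta^m,e_\beta^m)=(m)_{\chi(\beta,\beta)}!\,(e_\beta,e_\beta)^m$, which is non-zero for $m<N_\beta$. These powers form a basis of $\f[\beta]$, since its character is $c_\beta$.
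\end{proof}

\subsection{The vectors $y_{j,l}$}

Put $H=\f[\delta]=\bigoplus_rH_r$, where $H_r$ has degree $r\delta$, and put $A=\f^-_{\xi_\delta}$. Corollary \ref{cor:cone} gives two criteria for a homogeneous element $x$.
\begin{itemize}
\item If $|x|\in\N\delta$, then $x\in H$ if and only if $\cl\beta\in-\oQ_+$ for all heads $\beta$ of $x$.
\item We have $x\in A$ if and only if $\cl\beta\in-\oQ_+\setminus\{0\}$ for all non-zero heads $\beta$ of $x$.
\end{itemize}
For $j\in\oI$ and $l\geq1$, the space $A_{l\delta-\alpha_j}$ is a line. Let $y_{j,l}$ span it, with $(y_{j,l},y_{j,l})=1$. This determines $y_{j,l}$ up to sign.

\begin{lem}\label{lem:y}
Every non-zero head $\beta$ of $y_{j,l}$ satisfies $\cl\beta\in-\alpha_j-\oQ_+$. For $1\leq m\leq l$ we have $\Delta_{m\delta-\alpha_j}y_{j,l}=y_{j,m}\otimes\phi^j_{l,m}$ with $\phi^j_{l,m}\in H_{l-m}$. Moreover $F_jy_{j,l}\in H_l$.
\end{lem}

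\begin{proof}
Define $\xi$ by $\xi(\delta)=0$ and $\xi(\alpha_i)=\delta_{ij}$ for $i\in\oI$. By Corollary \ref{cor:cone}, $\f^-_\xi$ is contained in $A$ and is non-zero in degree $l\delta-\alpha_j$. So it contains $y_{j,l}$, and the same corollary gives the first claim. The second claim follows from the first and (H2). Finally, by (H1), the only possible head of $F_jy_{j,l}$ violating the criterion for $H$ is $\alpha_j$, and its two contributions cancel.
\end{proof}

Corollary \ref{cor:cone} shows that $\dim W(\gamma)=1$ for $\gamma\in\oP$ and that $W(\gamma)=0$ for $\gamma\notin\oP\cup\{0\}$. The criteria above give $W(0)=H_1$ and $W(-\alpha_j)=\C y_{j,1}$. Put $\eta_j=1$ if $2\alpha_j\in\oP$, that is, if $\alpha_j$ is odd and non-isotropic. Put $\eta_j=0$ otherwise.

\begin{lem}\label{lem:one}
Let $j\in\oI$.
\begin{enumerate}
\item For $h,h'\in H_1$ we have $(F_jh,F_jh')=\chi_{jj}(\partial_jh,\partial_jh')$. There is $h\in H_1$ with $\partial_jh\neq0$.
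\item We have $\chi_{jj}(F_jy_{j,1},F_jy_{j,1})=\chi_{jj}-\chi_{jj}^{-1}+\eta_j(\chi_{jj}^2-\chi_{jj}^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The identity follows from Lemma \ref{lem:W}. Let $x$ span $W(\alpha_j)$. For $i\in\oI\setminus\{j\}$ we have $\partial_ix\in W(\alpha_j-\alpha_i)=0$. Also $\partial_0x=0$, since $x$ has no non-zero head of level zero. Hence $\partial_jx\neq0$, and by adjointness $F_jh\neq0$ for some $h\in H_1$. As $W(\alpha_j)$ is a non-degenerate line, $(F_jh,F_jh)\neq0$. So $\partial_jh\neq0$.

(2) Write $y=y_{j,1}$. By \eqref{eq:comm},
\[
(F_jy,F_jy)=1-\chi_{jj}^{-2}+\chi_{jj}(\partial_jy,\partial_jy).
\]
If $\eta_j=0$, then $\partial_jy\in W(-2\alpha_j)=0$. Otherwise let $w$ be a unit vector in $W(-2\alpha_j)$. Then $\partial_jw=0$, and
\[
(\partial_jy,\partial_jy)=(y,F_jw)^2=(F_jw,F_jw)=1-\chi_{jj}^{-4}.\qedhere
\]
\end{proof}

\subsection{Imaginary root vectors}

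Since $\chi(\delta,\cdot)=1$, the pair $(H,\Delta^0)$ is an ordinary bialgebra. Let $P=\bigoplus_{r>0}P_r$ be its Lie algebra of primitive elements. An element of $H_r$ lies in $P_r$ if and only if it has no head $s\delta$ with $0<s<r$. Equivalently, it is orthogonal to $D_r=\sum_{0<s<r}H_sH_{r-s}$.

\begin{lem}\label{lem:prim}
For $p\in P_r$ we have $[y_{j,l},p]\in\C y_{j,l+r}$ and $\partial_jp\in\C y_{j,r}$. If $\partial_jp=0$ for all $j\in\oI$, then $p=0$.
\end{lem}

\begin{proof}
All heads $\beta$ of $[y_{j,l},p]$ and of $\partial_jp$ satisfy $\cl\beta\in-\oQ_+$. The only possible non-zero head with $\cl\beta=0$ is $r\delta$. It cancels in the commutator, and it cannot occur for $\partial_jp$ for reasons of degree. So both elements lie in $A$. Finally, $\partial_0p=0$ because $\cl(r\delta-\alpha_0)=\vartheta\notin-\oQ_+$.
\end{proof}

For each $j\in\oI$, fix a square root $\kappa_j$ of $\chi_{jj}$ and the sign of $y_{j,1}$. The next proposition replaces the translation automorphisms in the usual proofs.

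\begin{prop}\label{prop:shift}
There is a unique choice of signs of the $y_{j,l}$ ($l\geq2$) for which there exists a linear form $\lambda_j$ on $P$ with
\begin{equation}\label{eq:shift}
[y_{j,l},p]=\lambda_j(p)\,y_{j,l+r},\qquad\kappa_j\,\partial_jp=\lambda_j(p)\,y_{j,r}\qquad(p\in P_r,\ l\geq1).
\end{equation}
The form $\lambda_j$ is non-zero on $P_1=H_1$.
\end{prop}

\begin{proof}
We drop the index $j$ from $y$ and $\phi$, and start with arbitrary signs. For $p\in P_r$, define scalars $\mu_l(p)$ by
\[
\kappa_j\partial_jp=\mu_0(p)y_r,\qquad[y_l,p]=\mu_l(p)y_{l+r}\quad(l\geq1).
\]
Since $(py_l,y_{l+r})=0$, we have $\mu_l(p)=(y_lp,y_{l+r})=(p,\phi_{l+r,l})$ for $l\geq1$. We claim that
\begin{equation}\label{eq:key}
\mu_{m+s}(p)\,\mu_{m+r}(p')=\mu_m(p)\,\mu_m(p')\qquad(p\in P_r,\ p'\in P_s,\ m\geq0).
\end{equation}
To see this, put $k=m+s$ and $l=m+r$, and compute $(y_kp,y_lp')$ in two ways.

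First, $y_kp=py_k+\mu_k(p)y_{k+r}$, and similarly for $y_lp'$. Since $H\otimes A\to\f$ is isometric,
\[
(y_kp,y_lp')=(p,p')(y_k,y_l)+\mu_k(p)\mu_l(p').
\]

Second, apply \eqref{eq:mackey} with $(a,b,c,d)=(y_k,p,y_l,p')$. In a non-zero term we have $|a_1|=|c_1|$, and there are two cases.

\emph{Case 1:} $|a_1|=0$. Then $a_2=y_k$ and $c_2=y_l$. So $|b_1|=l\delta-\alpha_j$ and $|b_2|=\alpha_j-m\delta$, which forces $m=0$. For $m=0$ these terms contribute $\chi_{jj}(\partial_jp,y_r)(\partial_jp',y_s)=\mu_0(p)\mu_0(p')$.

\emph{Case 2:} $|a_1|\neq0$. By Lemma \ref{lem:y}, $\cl|a_2|$ and $\cl|c_2|$ lie in $\oQ_+$. They equal $\cl|d_1|$ and $\cl|b_1|$, which lie in $-\oQ_+$. So all four vanish. As $p$ and $p'$ are primitive and $|b_2|=|d_2|$, two kinds of terms remain. Those with $(b_2,d_2)=(p,p')$ contribute $(p,p')(y_k,y_l)$. Those with $(b_1,d_1)=(p,p')$ have $|a_1|=m\delta-\alpha_j$. They occur only for $m\geq1$, and contribute $(\phi_{k,m},p')(p,\phi_{l,m})=\mu_m(p')\mu_m(p)$.

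Comparing the two computations proves \eqref{eq:key}.

By Lemma \ref{lem:one}(1), there is $h\in P_1$ with $\mu_0(h)\neq0$. For $p=p'=h$, identity \eqref{eq:key} reads $\mu_{m+1}(h)^2=\mu_m(h)^2$. There is thus a unique successive choice of the signs of $y_2,y_3,\dots$ for which $\mu_m(h)=\mu_0(h)$ for all $m$. Taking $p'=h$ in \eqref{eq:key} now gives $\mu_{m+1}(p)=\mu_m(p)$ for all $p$ and all $m\geq0$. We put $\lambda_j=\mu_0$.
\end{proof}

With these signs, define $\psi_{j,r}$ and the \emph{imaginary root vectors} $h_{j,r}$ by
\begin{equation}\label{eq:psi}
\sum_{r\geq0}\psi_{j,r}z^r=1+\kappa_j\sum_{r>0}F_jy_{j,r}\,z^r=\exp\Bigl(\sum_{r>0}h_{j,r}z^r\Bigr).
\end{equation}
Changing the sign of $y_{j,1}$ multiplies $y_{j,r}$ and $h_{j,r}$ by $(-1)^r$.

\begin{thm}\label{thm:H}
The algebra $H$ is the symmetric algebra on $P$, and the form is non-degenerate on $P$. The vectors $h_{j,r}$ ($j\in\oI$) span $P_r$, and $(h_{j,r},p)=\lambda_j(p)$ for $p\in P_r$. Moreover $\phi^j_{l,m}=\psi_{j,l-m}$, and
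\begin{equation}\label{eq:g}
g_{ij}(z):=\sum_{r\geq0}(\psi_{i,r},\psi_{j,r})z^r=\exp\Bigl(\sum_{r>0}(h_{i,r},h_{j,r})z^r\Bigr).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:shift} and the Jacobi identity, every $\lambda_j$ vanishes on $[P,P]$. By Lemma \ref{lem:prim}, the $\lambda_j$ have no common kernel on $P_r$. Hence $P$ is abelian. Applying $\Delta^0$ repeatedly, we find for primitive $p_t$ and $p'_t$ that
\begin{equation}\label{eq:perm}
(p_1\cdots p_m,\,p'_1\cdots p'_{m'})=\delta_{mm'}\sum_{\sigma\in\mathfrak S_m}\prod_t(p_t,p'_{\sigma(t)}).
\end{equation}
Assume that, in degrees less than $r$, the algebra $H$ is generated by $P$ and the form on $P$ is non-degenerate. Then $D_r$ is spanned by the monomials of length at least two in $P$. By \eqref{eq:perm}, it is isomorphic to the corresponding part of the symmetric algebra, and it is non-degenerate. Hence $H_r=D_r\oplus D_r^\perp=D_r\oplus P_r$, and $P_r$ is non-degenerate. The first assertion follows by induction.

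Let $h'_{j,r}\in P_r$ represent $\lambda_j$. These vectors span $P_r$. Write $\exp(\sum h'_{j,r}z^r)=\sum\psi'_{j,r}z^r$. Let $x=p_1\cdots p_k$ be a monomial of degree $r\delta$ in homogeneous primitive elements, and put $\lambda_j(x)=\prod_t\lambda_j(p_t)$. By \eqref{eq:perm} we have $(\psi'_{j,r},x)=\lambda_j(x)$. Now $y_{j,l}$ is orthogonal to $P\f$, so \eqref{eq:shift} gives
\[
(\phi^j_{m+r,m},x)=(y_{j,m+r},y_{j,m}x)=\lambda_j(x).
\]
For the same reason, and since $\theta_j\f$ is orthogonal to $H$,
\[
(\psi_{j,r},x)=\kappa_j(y_{j,r},\partial_jx)=\kappa_j\bigl(y_{j,r},(\partial_jp_1)p_2\cdots p_k\bigr)=\lambda_j(x).
\]
The elements $\psi'_{j,r}$, $\phi^j_{m+r,m}$ and $\psi_{j,r}$ all lie in $H_r$, so they coincide. Thus $h'_{j,r}=h_{j,r}$, and \eqref{eq:g} follows from \eqref{eq:perm}.
\end{proof}

\subsection{Pairing of imaginary root vectors}

Let $g_{ij}[k]$ be the coefficient of $z^k$ in $\chi_{ij}g_{ij}(z)$. Thus $g_{ij}[0]=\chi_{ij}$, and $g_{ij}[k]=0$ for $k<0$.

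\begin{lem}\label{lem:quad}
If $a+b=c+d$, then
\[
(y_{i,a}y_{j,b},\,y_{k,c}y_{l,d})=\delta_{ik}\delta_{jl}\delta_{ac}+\delta_{il}\delta_{jk}\,g_{ij}[d-a].
\]
\end{lem}

\begin{proof}
We use \eqref{eq:mackey} and Lemma \ref{lem:y}. Suppose the heads taken from $y_{i,a}$ and $y_{k,c}$ are non-zero. Then the complementary tails have $\cl\in\oQ_+$. They must be heads of $y_{l,d}$ and $y_{j,b}$, so they are zero. This gives the first summand.

Otherwise $a\delta-\alpha_i$ is a head of $y_{l,d}$, and $c\delta-\alpha_k$ is a head of $y_{j,b}$. This forces $i=l$ and $j=k$. The contribution is $\chi_{ij}(\phi^j_{b,c},\phi^i_{d,a})$, which equals $g_{ij}[d-a]$ by Theorem \ref{thm:H}.
\end{proof}

\begin{prop}\label{prop:off}
Let $i\neq j$. If $i$ and $j$ are not adjacent, then $g_{ij}=1$. If they are adjacent, there is a sign $s_{ij}=s_{ji}\in\{\pm1\}$ such that
\[
g_{ij}(z)=\frac{1-s_{ij}\chi_{ij}^{-1}z}{1-s_{ij}\chi_{ij}z}.
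\]
\end{prop}

\begin{proof}
Write $\chi=\chi_{ij}$ and $g=\chi g_{ij}$. Fix $L\geq2$. By Corollary \ref{cor:cone}, the space $A_{L\delta-\alpha_i-\alpha_j}$ has dimension $L$ if $i,j$ are adjacent, and $L-1$ otherwise. By Lemma \ref{lem:quad}, the $L-1$ vectors $u_a=y_{i,a}y_{j,L-a}$ are orthonormal. The vectors
\[
u'_d=y_{j,L-d}\,y_{i,d}-\sum_ag_{ij}[d-a]\,u_a\qquad(1\leq d<L)
\]
are orthogonal to them, and
\[
(u'_d,u'_{d'})=\delta_{dd'}-\sum_{a\geq1}g_{ij}[d-a]\,g_{ij}[d'-a].
\]
This is the coefficient of $z^{d-1}w^{d'-1}$ in
\[
K(z,w)=\frac{1-g(z)g(w)}{1-zw}.
\]
If $i,j$ are not adjacent, all $u'_d$ vanish. Since $L$ is arbitrary, $K=0$, and so $g$ is constant.

If they are adjacent, the $u'_d$ lie on a line. The coefficient matrix of $K$ then has rank at most one, and $K(0,0)=1-\chi^2$ is non-zero by admissibility. Therefore
\[
(1-\chi^2)K(z,w)=K(z,0)K(0,w)=(1-\chi g(z))(1-\chi g(w)).
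\]
As in Schur's algorithm, put $u=(g-\chi)/(1-\chi g)$. Then
\[
1-u(z)u(w)=\frac{(1-\chi^2)(1-g(z)g(w))}{(1-\chi g(z))(1-\chi g(w))}=1-zw.
\]
Hence $u(z)=-sz$ with $s=\pm1$, that is, $g(z)=(\chi-sz)/(1-s\chi z)$.
\end{proof}

\begin{prop}\label{prop:diag}
With $\chi=\chi_{jj}$, we have
\[
g_{jj}(z)=\frac{1-\chi^{-1}z}{1-\chi z}\quad\text{if }\eta_j=0,\qquad
g_{jj}(z)=\frac{(1-\chi^{-2}z)(1+\chi z)}{(1-\chi^2z)(1+\chi^{-1}z)}\quad\text{if }\eta_j=1.
\]
\end{prop}

\begin{proof}
Write $g[k]=g_{jj}[k]$. Fix $m\geq2$, and put $u_c=y_{j,m-c}\,y_{j,m+c}$ for $|c|<m$. Lemma \ref{lem:quad} gives
\[
(u_c,u_{c'})=\delta_{cc'}+g[c+c'].
\]
So the $u_c$ with $c<0$ are orthonormal and orthogonal to $u_0$, and $(u_0,u_0)=1+\chi$. Since $2m\delta-2\alpha_j\notin\Phi$, the space $A_{2m\delta-2\alpha_j}$ has dimension $m-1$ if $\chi=-1$, and dimension $m$ otherwise.

Suppose $\chi=-1$. Then $u_0=0$, so $g[c]=(u_0,u_c)=0$ for $0<c<m$. As $m$ is arbitrary, $g_{jj}=1$. In this case $\eta_j=0$, for otherwise $\beta=\delta-2\alpha_j\in\Phi$ would have $\chi(\beta,\beta)=\chi^4=1$. This agrees with the claimed formula.

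Suppose $\chi\neq-1$. Then the $u_c$ with $c\leq0$ form an orthogonal basis, and
\[
u_1=\chi u_{-1}+tu_0,\qquad t=g[1]/(1+\chi).
\]
Pairing with $u_c$ and letting $m$ grow, we get $\delta_{c1}+g[c+1]=\chi g[c-1]+tg[c]$ for all $c\geq1$. Hence
\[
\chi g_{jj}(z)=\frac{\chi+tz-z^2}{1-tz-\chi z^2}.
\]
By Lemma \ref{lem:one}(2), $g[1]=\chi^2-1+\eta_j(\chi^3-\chi^{-1})$. So $t=\chi-1$ if $\eta_j=0$, and $t=\chi^2-\chi^{-1}$ if $\eta_j=1$. Factoring the numerator and the denominator gives the result.
\end{proof}

\subsection{Signs and the end of the proof}

Changing the sign of $y_{j,1}$ changes all the signs $s_{ij}$ at the vertex $j$. Their product around a triangle is unaffected, so we have to compute it.

\begin{lem}\label{lem:tri}
If three nodes, labelled $1,2,3$, are pairwise adjacent, then $s_{12}s_{23}s_{13}=\chi_{12}\chi_{23}\chi_{13}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:one}(1) and \eqref{eq:shift} give $(F_ih,F_ih')=\lambda_i(h)\lambda_i(h')$ for $h,h'\in H_1$. So there is a unit vector $x_i\in W(\alpha_i)$ with $F_ih=\lambda_i(h)x_i$ for all $h\in H_1$. By adjointness $\partial_ix_i=h_{i,1}$. Also $\partial_jx_i=0$ for $j\neq i$.

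Put $t_{ij}=1-\chi_{ij}^2\neq0$ for $i\neq j$. Since $\lambda_j(h_{i,1})=s_{ij}(\chi_{ij}-\chi_{ij}^{-1})$, formula \eqref{eq:comm} yields
\[
\partial_iF_jx_i=-s_{ij}t_{ij}x_j,\qquad\partial_iF_ix_j=t_{ij}x_j.
\]
As $W(\alpha_i+\alpha_j)$ is a line, we get $F_jx_i=-s_{ij}F_ix_j\neq0$. For $u=F_3F_2x_1$ and $u'=F_2F_3x_1$, formula \eqref{eq:comm} now gives
\begin{align*}
\partial_1u&=-\chi_{13}s_{12}t_{12}\,F_3x_2,&\partial_1u'&=\chi_{12}s_{13}s_{23}t_{13}\,F_3x_2,\\
\partial_2u&=\chi_{23}t_{12}\,F_3x_1,&\partial_2u'&=(1-\chi_{12}^2\chi_{23}^2)\,F_3x_1,\\
\partial_3u&=(1-\chi_{13}^2\chi_{23}^2)\,F_2x_1,&\partial_3u'&=\chi_{23}t_{13}\,F_2x_1.
\end{align*}
Since $u\neq0$ and $\dim W(\alpha_1+\alpha_2+\alpha_3)\leq1$, the vector $u'$ is a multiple of $u$. Put $\pi=\chi_{12}\chi_{23}\chi_{13}$. The last two rows give
\[
0=(1-\chi_{12}^2\chi_{23}^2)(1-\chi_{13}^2\chi_{23}^2)-\chi_{23}^2t_{12}t_{13}=t_{23}(1-\pi^2),
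\]
so $\pi=\pm1$. The first two rows give
\[
s_{12}s_{23}s_{13}(\chi_{13}-\chi_{13}^{-1})=(\chi_{12}\chi_{23})^{-1}-\chi_{12}\chi_{23}=\pi(\chi_{13}-\chi_{13}^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the diagram contains a triangle $1,2,3$. By Lemma \ref{lem:adm}, Lemma \ref{lem:tri} applies for all $\hbar$ outside a countable set, and it gives $(\chi_{12}\chi_{23}\chi_{13})^2=1$. It follows that $(\alpha_1|\alpha_2)+(\alpha_2|\alpha_3)+(\alpha_1|\alpha_3)=0$. For our given $q$, Lemma \ref{lem:tri} therefore says that the signs $s_{ij}\varsigma(\alpha_i,\alpha_j)$ have product $1$ around the triangle.

By (R2), whether or not there is a triangle, we can choose the signs of the $y_{j,1}$ so that $s_{ij}\chi_{ij}=q^{(\alpha_i|\alpha_j)}$ for all adjacent $i,j$. Recall that $\chi_{jj}=(-1)^{\mathsf p(\alpha_j)}q^{(\alpha_j|\alpha_j)}$. Taking logarithms in Propositions \ref{prop:off} and \ref{prop:diag} and using \eqref{eq:g}, we obtain $(h_{i,r},h_{j,r})=G^r_{ij}/r$.

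The $h_{j,r}$ span the non-degenerate space $P_r$, so $\dim P_r=\operatorname{rank}G^r$. The tensor $\sum_{i,j}r\widetilde G^r_{ij}h_{i,r}\otimes h_{j,r}$ pairs with $h_{k,r}\otimes h_{l,r}$ to give
\[
(G^r\widetilde G^rG^r)_{kl}/r=(h_{k,r},h_{l,r}).
\]
It therefore equals $\Theta_{P_r}$. Theorem \ref{thm:H} and \eqref{eq:perm} give $\Theta_H=\exp(\sum_r\Theta_{P_r})=\Theta^0$ and $c_\delta=\prod_r(1-e^{r\delta})^{-\dim P_r}$. Propositions \ref{prop:ch} and \ref{prop:real} complete the proof.
\end{proof}

\begin{rem}
We have $G^r_{ij}=2r\hbar(\alpha_i|\alpha_j)+O(\hbar^3)$. So, unless $\mathfrak g=\mathfrak{gl}_{M|M}$, all $G^r$ are invertible for $\hbar$ outside a countable set. The proof also yields a PBW basis of $\f$. It consists of the ordered monomials in the $e_\beta$, with exponents less than $N_\beta$, and in a homogeneous basis of $P$. It is orthogonal if the basis of $P$ is.
\end{rem}

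\section{Generalized quantum groups of type $A$}\label{sec:A}

Let $n\geq3$ and $\oI=\{1,\dots,n-1\}$. Put $\alpha_i=\delta_i-\delta_{i+1}$ for $i\in\oI$, so that $\cl\alpha_0=\delta_n-\delta_1$. Given parameters $q_1,\dots,q_n$ with $q_k^2\neq1$, we take for $\chi$ the bicharacter
\[
\mathbf q\Bigl(\sum a_k\delta_k,\sum b_k\delta_k\Bigr)=\prod_kq_k^{a_kb_k},
\]
extended to $Q$ through $\cl$. We put $t_k=1-q_k^{-2}$ and $T=t_1\cdots t_n$.

\subsection{Deformed Cartan matrices}

In this subsection the $q_k$ are arbitrary, and only Sections \ref{ss:form}--\ref{ss:level} are used. Let $B$ be the symmetric tridiagonal matrix with
\[
B_{ii}=\frac{q_i^{-1}q_{i+1}^{-1}-q_iq_{i+1}}{(q_i^{-1}-q_i)(q_{i+1}^{-1}-q_{i+1})},\qquad B_{i,i+1}=\frac1{q_{i+1}-q_{i+1}^{-1}}.
\]
For $q_k\in\{q,\widetilde q\}$ this is the matrix $B(q,\widetilde q)$ of \cite[Section 3.6]{Lee}. For $1\leq a\leq b\leq n-1$, define elements of $W$ by
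\[
w_{a,b}=(F_{a-1}\cdots F_2F_1)(F_{b+1}\cdots F_{n-2}F_{n-1})\,\theta_0,\qquad\widetilde\theta_{(\delta,i)}=F_iw_{i,i}.
\]
The $\widetilde\theta_{(\delta,i)}$ are the iterated $q$-brackets in Lee's conjecture. Lee normalizes $(\theta_i,\theta_i)$ differently, which rescales the form in degree $\delta$ by a constant.

\begin{thm}\label{thm:conj}
For $i,j\in\oI$ we have $(\widetilde\theta_{(\delta,i)},\widetilde\theta_{(\delta,j)})=-(-1)^{i+j}\,T\,B_{ij}$.
\end{thm}

\begin{proof}
Non-adjacent generators commute in $\f$, and so do the corresponding operators $F_i$. Hence, for $a<b$, we have $F_aw_{a,b}=w_{a+1,b}$ and $F_bw_{a,b}=w_{a,b-1}$. The element $w_{a,b}$ does not involve $\theta_a$ or $\theta_b$, and $\cl|w_{a,b}|=\delta_{b+1}-\delta_a$. So \eqref{eq:comm} gives
\[
\partial_aw_{a+1,b}=t_aw_{a,b},\qquad\partial_bw_{a,b-1}=t_{b+1}w_{a,b}\qquad(a<b).
\]
Starting from $w_{1,n-1}=\theta_0$ and using adjointness, we obtain
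\begin{equation}\label{eq:norm}
(w_{a,b},w_{a,b})=T/(t_at_{a+1}\cdots t_{b+1}).
\end{equation}
Again by \eqref{eq:comm},
\[
(\widetilde\theta_{(\delta,i)},\widetilde\theta_{(\delta,i)})=(1-q_i^{-2}q_{i+1}^{-2})\,\frac{T}{t_it_{i+1}}=-TB_{ii}.
\]
For $i<j$ the same formula gives $(\widetilde\theta_{(\delta,i)},\widetilde\theta_{(\delta,j)})=\chi_{ij}(\partial_jw_{i,i},\partial_iw_{j,j})$. If $j=i+1$, this equals
\[
q_{i+1}^{-1}\,t_{i+2}\,t_i\,(w_{i,i+1},w_{i,i+1})=q_{i+1}^{-1}T/t_{i+1}=TB_{i,i+1}.
\]
Let $j>i+1$. In a monomial of degree $\delta-\alpha_i-\alpha_j$, the first letter $\theta_k$ with $i<k<j$ commutes with all the letters before it. Such a monomial lies in $\theta_k\f$ and is orthogonal to $W$. So the pairing vanishes.
\end{proof}

\begin{rem}
For independent $q$ and $\widetilde q$, the entries $B_{ii}$ and $B_{i,i+1}$ are non-zero. Thus the conjecture fails if read literally. It holds for the vectors $(-1)^i\widetilde\theta_{(\delta,i)}$, for every $\epsilon$ and also when $M=N$. The same sign relates the root vectors to the loop generators $h_{i,1}$ in \cite{Lee}.
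\end{rem}

\subsection{The universal $R$-matrix for an arbitrary $\epsilon$}

Let $\epsilon\in\{0,1\}^n$ have $M$ zeros and $N$ ones, and let $q\neq\pm1$. Put $q_k=q$ if $\epsilon_k=0$, and $q_k=-q^{-1}$ if $\epsilon_k=1$. Then $\mathbf q$ is a bicharacter of the kind fixed in Section \ref{sec:f} for $\mathfrak{gl}_{M|N}$, and $q$ is admissible by Lemma \ref{lem:adm}. We write $\mathcal U(\epsilon)$ for the generalized quantum group with halves $\f$. For $q$ an indeterminate and $M\neq N$, it is the algebra of \cite{Lee}; see \cite[Theorem 2.9]{KL} and \cite[Section 2.2]{Lee}.

Put $\tau=q-q^{-1}$, which equals $q_k-q_k^{-1}$ for every $k$. Put $\rho=(-1)^nq_1\cdots q_n$, so that $T=(-\tau)^n/\rho$. Define
\begin{gather*}
\theta_{\delta-\alpha_i}=w_{i,i},\qquad\theta_{(r+1)\delta-\alpha_i}=[\theta_{r\delta-\alpha_i},\widetilde\theta_{(\delta,j)}]\quad(j=i\pm1\in\oI),\\
\exp\Bigl(\tau\sum_{r>0}\theta_{(r\delta,i)}z^r\Bigr)=1+\tau\sum_{r>0}F_i\theta_{r\delta-\alpha_i}z^r,\\
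e_{(r\delta,i)}=\theta^+_{(r\delta,i)},\qquad f_{(r\delta,i)}=-\rho^r\theta^-_{(r\delta,i)}.
\end{gather*}
The proof below shows that the choice of $j$ is irrelevant. By the formulas of \cite[Section 3.4]{Lee}, these are Lee's imaginary root vectors whenever the latter are defined. For $\beta\in\Phi^+$, let $f_\beta$ be the multiple of $e_\beta^-$ with $(e_\beta^+,f_\beta)=1/(q^{-1}-q)$.

\begin{thm}\label{thm:A}
Let $\epsilon$ be any $(01)$-sequence of length $n\geq3$, and let $q\neq\pm1$. Put
\[
E^r_{ij}=(-1)^{r(i+j)}\bigl(\mathbf q(\alpha_i,\alpha_j)^r-\mathbf q(\alpha_i,\alpha_j)^{-r}\bigr).
\]
\begin{enumerate}
\item We have $(e_{(r\delta,i)},f_{(r\delta,j)})=-E^r_{ij}/(r\tau^2)$ for all $i,j\in\oI$ and $r>0$.
\item For every convex order we have $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-\overline\Pi_{\mathbf q}$. Here $\mathcal R^+$ (resp. $\mathcal R^-$) is the increasing product of $\exp_\beta\bigl((q^{-1}-q)e^+_\beta\otimes f_\beta\bigr)$ over $\beta\prec\delta$ (resp. $\beta\succ\delta$), and
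\[
\mathcal R^0=\exp\Bigl(-\sum_{r>0}\sum_{i,j\in\oI}r\tau^2\,\widetilde E^r_{ij}\,e_{(r\delta,i)}\otimes f_{(r\delta,j)}\Bigr)
\]
for any matrices $\widetilde E^r$ with $E^r\widetilde E^rE^r=E^r$.
\item The multiplicity of $r\delta$ equals $\operatorname{rank}E^r$. It is $0$ if $q^{2r}=1$, it is $n-2$ if $q^{2r}\neq1=q^{2r(M-N)}$, and it is $n-1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\omega$ with $\omega^2=T$. Since $t_k=\tau/q_k$, formula \eqref{eq:norm} gives $(w_{i,i},w_{i,i})=(\omega\kappa_i/\tau)^2$. We may therefore choose the sign of $y_{i,1}$ so that $w_{i,i}=(-1)^i\omega\kappa_i\tau^{-1}y_{i,1}$. Then $\widetilde\theta_{(\delta,i)}=(-1)^i\omega\tau^{-1}h_{i,1}$.

For $j=i\pm1$, Theorem \ref{thm:conj} gives $(h_{i,1},h_{j,1})=-\tau=\chi_{ij}-\chi_{ij}^{-1}$. So all $s_{ij}$ equal $1$ for this choice. By Propositions \ref{prop:off} and \ref{prop:diag},
\[
r\,(h_{i,r},h_{j,r})=\chi_{ij}^r-\chi_{ij}^{-r}\qquad(i,j\in\oI).
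\]
By \eqref{eq:shift}, $[y_{i,r},\widetilde\theta_{(\delta,j)}]=(-1)^i\omega\,y_{i,r+1}$ for $j=i\pm1$. Induction on $r$ and \eqref{eq:psi} now give
\[
\theta_{r\delta-\alpha_i}=(-1)^{ir}\omega^r\kappa_i\tau^{-1}y_{i,r},\qquad\theta_{(r\delta,i)}=(-1)^{ir}\omega^r\tau^{-1}h_{i,r}.
\]
In degree $r\delta$ the Hopf pairing is $(-\tau)^{-nr}$ times the form on $\f$, and $\rho T=(-\tau)^n$. This proves (1). It also shows that
\[
\iota(h_{i,r}\otimes h_{j,r})=-(-1)^{r(i+j)}\tau^2\,e_{(r\delta,i)}\otimes f_{(r\delta,j)}.
\]
The formula for $\Theta^0$ in Theorem \ref{thm:main} holds for any choice of signs, provided that $G^r$ is replaced by the matrix $\bigl(r(h_{i,r},h_{j,r})\bigr)$. Applying $\iota$ gives (2).

For (3), the matrix $E^r$ is conjugate to $G^r$ by a diagonal matrix of signs. If $q^{2r}=1$, then $G^r=0$. Otherwise put $[k]=(q^{rk}-q^{-rk})/(q^r-q^{-r})$ and $d_k=(-1)^{\epsilon_k}$. The matrix $G^r/(q^r-q^{-r})$ is tridiagonal, with diagonal entries $[d_i+d_{i+1}]$ and off-diagonal entries $\pm1$. In particular its corank is at most one. Its leading principal minors $m_k$, of size $k-1$, satisfy
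\[
m_1=1,\qquad m_2=[d_1+d_2],\qquad m_k=[d_{k-1}+d_k]\,m_{k-1}-m_{k-2}.
\]
By induction, $m_k=d_1\cdots d_k\,[d_1+\dots+d_k]$. So the determinant is $\pm[M-N]$, and (3) follows.
\end{proof}

\begin{rem}
Let $q$ be an indeterminate and $M\neq N$. By the comultiplication formula in \cite[Section 3.3]{Lee}, the real root vectors defined there by the braid action lie in $\f[\beta]$. They are therefore our $e_\beta$, up to scalars. The matrix $C^r$ of \cite{Lee} satisfies $(-1)^{r(i+j)}E^r_{ij}=(q_i^r-q_i^{-r})C^r_{ij}$. Once the central element is set to $1$, Lee's generators $h_{i,r}$ and $h_{i,-r}$ are $(-1)^{ir}e_{(r\delta,i)}$ and $(-1)^{ir}f_{(r\delta,i)}$. Hence Theorem \ref{thm:A}(2) is the formula of \cite[Theorem 3.1]{Lee}, now for every $\epsilon$. In our labelling, the left factor $\mathcal R^+$ carries the roots $\gamma+k\delta$ with $\gamma$ positive.
\end{rem}

\end{document}
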